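\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B_\gamma}
\newcommand{\Z}{\mathcal Z_\gamma}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\begin{center}
{\LARGE\bf Universality and rigidity for circle diffeomorphisms with a break under a Zygmund condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f$ be a circle diffeomorphism with one break point and any irrational rotation number, whose derivative satisfies a Zygmund condition with parameter $\gamma>0$. We prove that the $n$th renormalization of $f$ is $\OO(n^{-\gamma})$-close in $C^1$ to a pair of M\"obius transformations which depends only on $n$, the rotation number and the size of the break. Bounded variation of $f'$ is not assumed. Second derivatives converge at the rate $n^{1/2-\gamma}$ in $L^p$ if $\gamma>1/2$, and at the rate $n^{1-\gamma}$ uniformly if $\gamma>1$. All three rates are sharp. For almost every rotation number, the class is $C^1$-rigid if and only if $\gamma>1$.
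\end{abstract}

\section{Introduction and results}

By the theorems of Poincar\'e and Denjoy, an irrational rotation number determines a sufficiently smooth circle diffeomorphism up to topological conjugacy. Renormalization theory asks to what extent it also determines the geometry of orbits at small scales. For smooth diffeomorphisms the rescaled return maps become translations. If the derivative has a jump, called a break, they stay nonlinear: Khanin \& Vul \cite{KV} showed that in the class $C^{2+\nu}$ they approach a two-parameter family of M\"obius pairs.

The dynamics in this family was analysed by Khanin \& Teplinsky \cite{KT}. Khanin \& Koci\'c \cite{KK} then proved \emph{universality} in the class $C^{2+\nu}$: the renormalizations of two maps with the same irrational rotation number and the same size of break approach each other. For almost all rotation numbers this leads to $C^1$-\emph{rigidity}, that is, to a $C^1$ conjugacy \cite{KKM}. For some rotation numbers rigidity fails \cite{KK0}.

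Less is known in lower smoothness. Akhadkulov, Noorani \& Akhatkulov \cite{ANA} considered maps whose derivative has bounded variation and satisfies a Zygmund condition with parameter $\gamma>0$. They approximated the renormalizations by M\"obius pairs whose coefficients depend on the map (Theorem \ref{old} below). Approximations of this kind are also known for $f''\in L^p$ and bounded combinatorics \cite{BCD}, and for $C^2$ maps \cite{KI}. The journal version \cite{ANA2}, as quoted in \cite[Theorem 4.4]{ADK}, proves universality when $\gamma>1$ and the partial quotients of a prescribed parity are bounded. Akhadkulov, Dzhalilov \& Khanin \cite{ADK} proved rigidity for $\gamma>2$, bounded type, and a break size close enough to $1$.

The aim of this paper is to prove universality for all $\gamma>0$ and all irrational rotation numbers, with the best possible rates and without bounded variation. We then find the exact threshold for rigidity at almost every rotation number.

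\subsection{Renormalizations and M\"obius pairs}

Let $f$ be an orientation-preserving homeomorphism of $\mathbb S^1=\mathbb R/\mathbb Z$ whose lift is $C^1$ on $[0,1]$ with positive derivative. Assume that it has a break at $\xi_0=0$ of size $c=\sqrt{f'(\xi_0-0)/f'(\xi_0+0)}\ne1$, and an irrational rotation number $\rho=[k_1,k_2,\dots]$ with convergents $p_n/q_n$. Let $I^n(x)$ be the arc whose lift has endpoints $x$ and $f^{q_n}(x)-p_n$. Put $\xi_i=f^i(\xi_0)$ and $I^n_i=I^n(\xi_i)$. The arcs $I_i^{n-1}$, $0\le i<q_n$, and $I^n_j$, $0\le j<q_{n-1}$, form the \emph{dynamical partition} $\mathbb P_n$.

Let $\A_n$ be the affine map with $\A_n([-1,0])=I_0^n$ and $\A_n(0)=\xi_0$, and let $a_n=|I_0^n|/|I_0^{n-1}|$. The $n$th \emph{renormalization} consists of
\begin{align*}
f_n&=\A_{n-1}^{-1}\circ f^{q_n}\circ\A_{n-1}:[-1,0]\to[-b_n,a_n],\\
g_n&=\A_{n-1}^{-1}\circ f^{q_{n-1}}\circ\A_{n-1}:[0,a_n]\to[-1,-b_n].
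\end{align*}
With $c_n=c^{(-1)^n}$, the definitions and the chain rule give
\begin{equation}\label{basic}
g_{n+1}(z)=-f_n(-a_nz)/a_n,\qquad f_n'(0)g_n'(a_n)=c_n^2f_n'(-1)g_n'(0).
\end{equation}
Put $m_n=\sqrt{f_n'(0)/f_n'(-1)}$. The M\"obius transformations
$$
F_n(z)=\frac{a_n+(a_n+b_nm_n)z}{1+(1-m_n)z},\qquad
G_n(z)=\frac{-a_nc_n+(c_n-b_nm_n)z}{a_nc_n+(m_n-c_n)z}
$$
have the same endpoint values, and the same ratio of endpoint derivatives, as $f_n$ and $g_n$.

Let $\Z(\tau)=(1+\log^+\frac1\tau)^{-\gamma}$ and $\Delta^2\psi(x,\tau)=\psi(x+\tau)+\psi(x-\tau)-2\psi(x)$. We denote by $\B(c,\rho)$ the class of maps as above such that, for some $C_0$,
\begin{equation}\label{zyg}
|\Delta^2f'(x,\tau)|\le C_0\,\tau\Z(\tau)\quad\text{whenever }[x-\tau,x+\tau]\subset[0,1].
\end{equation}
If $\gamma>1/2$, then $f'$ is absolutely continuous on $[0,1]$. If $\gamma\le1/2$, it may have unbounded variation \cite{WZ,Zyg}.

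\begin{theo}[\cite{ANA}]\label{old}
Let $f\in\B(c,\rho)$ and let $f'$ have bounded variation. Then $\|f_n-F_n\|_{C^1}$ and $\|g_n-G_n\|_{C^1}$ are $\OO(n^{-\gamma})$. If $\gamma>1$, then $\|f_n''-F_n''\|_{C^0}$ and $a_n\|g_n''-G_n''\|_{C^0}$ are $\OO(n^{1-\gamma})$.
\end{theo}

For $\gamma\le1$, the paper \cite{ANA} uses exponentially close substitutes for $m_n$ and $c_n/m_n$, which makes no difference.

By a \emph{pair} we mean two increasing diffeomorphisms $F:[-1,0]\to[-b,a]$ and $G:[0,a]\to[-1,-b]$, where $a>0$ and $0<b<1$. Put $\widehat G(z)=z$ for $z\le0$ and $\widehat G(z)=G(z)+1$ for $z\ge0$. Then $H=\widehat G\circ F$ extends to the lift of a circle homeomorphism, and its rotation number is the \emph{rotation number of the pair}. For $(f_n,g_n)$ it equals $\rho_n=[k_{n+1},k_{n+2},\dots]$. The \emph{standard pairs} with break $c$ are
\begin{equation}\label{model}
\begin{gathered}
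F_{a,w}(z)=\frac{a+cz}{1-vz},\qquad G_w(z)=\frac{z-c}{c-uz},\qquad 0<a<c,\quad 0\le w\le\frac1c,\\
\text{where}\quad u=(c-1)w,\qquad x=1-aw,\qquad v=(c-1)x.
\end{gathered}
\end{equation}
For each $w\in[0,1/c_n]$ there is exactly one $a=A_n(w)$ for which the standard pair with break $c_n$ has rotation number $\rho_n$ (Lemma \ref{trans}). Define
$$
w_1^*=0,\qquad a_n^*=A_n(w_n^*),\qquad w_{n+1}^*=a_n^*(1-a_n^*w_n^*),
$$
and let $(F_n^*,G_n^*)$ be the standard pair with break $c_n$ and parameters $a_n^*,w_n^*$. This sequence depends only on $c$ and $\rho$.

\subsection{Main results}

Norms are taken on $[-1,0]$ for first branches and on $[0,a_n]$ for second branches.

\begin{theo}\label{main}
Let $\gamma>0$, let $\rho$ be any irrational number and let $f\in\B(c,\rho)$. For all $n\ge N_0$,
\begin{equation}\label{r1}
\|f_n-F_n^*\|_{C^1}+\|g_n-G_n^*\|_{C^1}\le Cn^{-\gamma}.
\end{equation}
If $\gamma>1/2$ and $1\le p<\infty$, then
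\begin{equation}\label{r2}
\|(f_n-F_n^*)''\|_{L^p}+\|(g_n-G_n^*)''\|_{L^p}\le C_p\,n^{1/2-\gamma}.
\end{equation}
If $\gamma>1$, then
\begin{equation}\label{r3}
\|(f_n-F_n^*)''\|_{C^0}+\|(g_n-G_n^*)''\|_{C^0}\le Cn^{1-\gamma}.
\end{equation}
The constants and $N_0$ depend only on $\gamma$, $c$, $p$ and upper bounds for $C_0$ and $\|\log f'\|_\infty$.
\end{theo}

In particular, the renormalizations of any two maps in $\B(c,\rho)$ approach each other at these rates.

\begin{theo}\label{coef}
Under the same assumptions, \eqref{r1}--\eqref{r3} also hold with $F_n,G_n$ in place of $F_n^*,G_n^*$. Moreover, for every $\gamma>0$,
\begin{equation}\label{r4}
|a_n+b_nm_n-c_n|\le Ca_n(1+|\log a_n|)\,n^{-\gamma}.
\end{equation}
\end{theo}

\begin{theo}\label{rigid}
Let $f,\tilde f\in\B(c,\rho)$, and let $h$ be the conjugacy with $h\circ f=\tilde f\circ h$ and $h(\xi_0)=\xi_0$.
\begin{itemize}
\item[(a)] If $\sum k_{n+1}n^{-\gamma}<\infty$, then $h$ is a $C^1$-diffeomorphism. For $\gamma>1$ this covers every $\rho$ of bounded type and almost every $\rho$.
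\item[(b)] If $\gamma>1/2$ and $\rho$ has bounded type, then $h$ and $h^{-1}$ are absolutely continuous.
\end{itemize}
\end{theo}

\begin{theo}\label{sharp}
Let $c\ne1$ and $\gamma>0$.
\begin{itemize}
\item[(a)] Suppose $\liminf n^{-1}\log q_n<\infty$, as holds for bounded type and for almost every $\rho$. Let $(X,\alpha)$ be one of $(C^1,\gamma)$, $(W^{2,1},\gamma-\frac12)$, $(C^2,\gamma-1)$, with $\alpha>0$. Then some $f\in\B(c,\rho)$ with $f'$ of bounded variation satisfies
$$\limsup_{n\to\infty}\ n^\alpha\inf_{M\ \text{M\"obius}}\|f_n-M\|_X>0.$$
\item[(b)] For almost every $\rho$ there is $f\in\B(c,\rho)$ for which $n^\gamma|a_n+b_nm_n-c_n|/a_n$ is unbounded.
\item[(c)] If $\gamma\le1$, then for almost every $\rho$ there are two maps in $\B(c,\rho)$ which no $C^1$-diffeomorphism conjugates.
\end{itemize}
\end{theo}

\textbf{Remark.} Theorem \ref{rigid}(b) is the statement expected at the end of \cite{ANA}, while $C^1$-rigidity was considered unlikely there. For $\gamma>1$, inequality \eqref{r4} is stated in \cite{ANA} without the logarithm. The two forms agree for bounded type, but Theorem \ref{sharp}(b) shows that the logarithm cannot be omitted in general. The recursion used in \cite{ANA} has an error $\OO(n^{-\gamma})$ which carries no factor $a_{n+1}$.

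\textbf{Remark.} The difficulty in Theorem \ref{main} is that $f_{n+1}$ contains $k_{n+1}$ iterates of $f_n$, and an error $n^{-\gamma}$ cannot be followed through arbitrarily many iterates. We avoid this. The next value of $w$ is read from $g_{n+1}$, which involves no iteration, and the next value of $a$ is forced by the rotation number.

The paper is organized as follows. Section 2 proves Denjoy-type bounds without bounded variation. Section 3 estimates the branches and their coefficients. Section 4 compares standard pairs. Sections 5, 6 and 7 prove convergence, rigidity and sharpness.

Below, $C,\kappa>0$ and $\lambda,\theta\in(0,1)$ are constants independent of $n$ which may change from line to line, and $A\asymp B$ means $\kappa B\le A\le CB$. We write $\e_n=n^{-\gamma}$ and use freely that
\begin{equation}\label{conv}
\textstyle\sum_{j\le n}\lambda^{n-j}\e_j=\OO(\e_n).
\end{equation}

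\section{Distortion and the Zygmund condition}

\subsection{Facts on Zygmund functions}

The first lemma is classical in substance \cite{WZ,Zyg}.

\begin{lemm}\label{dyadic}
Let $\psi$ be continuous on a compact interval $I$, with $|\Delta^2\psi(x,\tau)|\le\tau\omega(\tau)$ for a nondecreasing $\omega$. Put $\omega_k=\omega(2^{-k}|I|)$, and let $L\psi$ be the affine function equal to $\psi$ on $\partial I$.
\begin{itemize}
\item[(a)] If $\operatorname{dist}(x,\partial I)\le t\le|I|$, then $|\psi(x)-L\psi(x)|\le C\omega_0\,t\log(e|I|/t)$.
\item[(b)] If $\sum\omega_k^2<\infty$, then $\psi$ is absolutely continuous and $\|(\psi-L\psi)'\|_{L^p}\le C_p|I|^{1/p}(\sum\omega_k^2)^{1/2}$.
\item[(c)] If $\sum\omega_k<\infty$, then $\psi\in C^1$ and $|(\psi-L\psi)'|\le\sum\omega_k$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\psi_k$ be the piecewise affine interpolation of $\psi$ on the partition of $I$ into $2^k$ equal parts. Then $\psi_k'$ is a dyadic martingale and $|\psi_{k+1}'-\psi_k'|\le\omega_k$. Hence $|\psi_{k+1}(x)-\psi_k(x)|\le\omega_k\min(t,2^{-k}|I|)$, and summation gives (a). Burkholder's square function inequality gives (b). In (c), the functions $\psi_k'$ converge uniformly and their jumps are at most $\omega_k\to0$.
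\end{proof}

Applying (a) to intervals of length $1/2$, we see that a bounded $\omega$ gives the modulus of continuity $C\tau\log(e/\tau)$ on a unit interval.

\subsection{The distortion of an interval}

For a piecewise $C^1$-diffeomorphism $\phi$ and $J=[x,y]$ put
$$
\R(J;\phi)=\frac{|\phi(J)|}{|J|},\qquad \K(J;\phi)=\log\R(J;\phi)-\tfrac12\log|\phi'(x+0)\phi'(y-0)|.
$$
The quantity $\K$ vanishes for M\"obius maps, and $\K(J;\phi_2\circ\phi_1)=\K(J;\phi_1)+\K(\phi_1(J);\phi_2)$.

\begin{lemm}\label{equiv}
Let $\phi$ be $C^1$ with $\phi'\asymp1$, and let $\psi=(\phi')^{-1/2}$. Then
\begin{equation}\label{psi}
|\Delta^2\psi(x,\tau)|\le C\sup\{|\K(J;\phi)|:J\subset[x-\tau,x+\tau]\}.
\end{equation}
Condition \eqref{zyg} is equivalent to $|\K(J;f)|\le C|J|\Z(|J|)$ for all $J\subset[0,1]$.
\end{lemm}

\begin{proof}
We have $\phi(y)-\phi(x)=(y-x)e^{\K([x,y];\phi)}/(\psi(x)\psi(y))$. Adding the lengths of two adjacent images gives
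$$
2\psi(x)e^{\K([x-\tau,x+\tau];\phi)}=\psi(x+\tau)e^{\K([x-\tau,x];\phi)}+\psi(x-\tau)e^{\K([x,x+\tau];\phi)},
$$
which proves \eqref{psi}. Assume \eqref{zyg}. By Lemma \ref{dyadic}(a), $\R(J;f)=\frac12(f'(x)+f'(y))+\OO(|J|\Z(|J|))$. The arithmetic and geometric means of $f'(x)$ and $f'(y)$ differ by $\OO(|f'(x)-f'(y)|^2)=\OO(|J|^{3/2})$. This gives the bound on $\K$. Conversely, that bound and \eqref{psi} give \eqref{zyg} for $\psi=(f')^{-1/2}$, and then $|\Delta^2f'|\le C|\Delta^2\psi|+C\tau^{3/2}$.
\end{proof}

The next proposition replaces bounded variation. We use the shortest interval argument of the real bounds for critical circle maps \cite{Sw}. For the link between Zygmund conditions and cross-ratios see \cite[Chapter IV]{MS}.

\begin{prop}\label{denjoy}
Let $f\in\B(c,\rho)$. For all $n$ and $x$:
\begin{itemize}
\item[(a)] $(f^j)'(y)\asymp(f^j)'(y')$ for $y,y'\in I^n(x)$ and $0\le j\le q_{n+1}$;
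\item[(b)] $(f^{q_n})'\asymp1$;
\item[(c)] $|I^{n+1}(x)|\le C|I^n(x)|$ and $|I^{n+2}(x)|\le\theta|I^n(x)|$.
\end{itemize}
The constants depend only on bounds for $\|\log f'\|_\infty$ and $\sup_{J\subset[0,1]}|\K(J;f)|/|J|$.
\end{prop}

\begin{proof}
We work with the lift. Put $T=f^{q_n}-p_n$, $q=q_{n+1}$ and $\ell(x)=|I^n(x)|$. Orbits are ordered as for the rotation. Thus $q$ consecutive iterates of $I^n(x)$ have disjoint interiors on the circle, and $2q$ consecutive iterates cover it. For every $J$ we have $|\K(J;f)|\le C(|J|+\#(J\cap\mathbb Z))$. Therefore
\begin{equation}\label{Kb}
|\K(J;f^j)|\le C\quad\text{if $|j|\le 6q$ and $J$ lies between some $x$ and $T^4x$.}
\end{equation}
Consider the cross-ratio of the points $x_s=T^{s-2}x$, $1\le s\le4$:
$$
\mathrm{Cr}(x)=\frac{|x_1-x_3||x_2-x_4|}{|x_1-x_2||x_3-x_4|}
=\Big(1+\frac{\ell(x)}{\ell(T^{-1}x)}\Big)\Big(1+\frac{\ell(x)}{\ell(Tx)}\Big).
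$$
The number $\log(\mathrm{Cr}(f^jx)/\mathrm{Cr}(x))$ is a signed sum of four terms of the form \eqref{Kb}, up to $\OO(|\log c|)$. Indeed, the endpoint derivatives cancel except for their jumps, and an orbit meets the break at most once.

At a minimum point $x_*$ of $\ell$ we have $\mathrm{Cr}(x_*)\le4$. So $\ell(y)\le C\ell(T^{\pm1}y)$ for all $y=f^jx_*$ with $|j|\le6q$. Consequently
$$
\ell(T^sy)\asymp\ell(y)\qquad\text{for }y=f^ix_*,\quad 0\le i\le3q,\quad -1\le s\le3.
$$
Modulo $1$, any $I^n(x)$ lies between $y$ and $T^2y$ for some $y=f^ix_*$ with $0\le i<2q$. Let $z$ lie between $y$ and $T^2y$, and put $\alpha=T^{-1}y$, $\beta=T^3y$. For $0\le j\le q$, \eqref{Kb} and the last display give
$$
(f^j)'(z\pm0)\asymp\frac{\R([\alpha,z];f^j)\,\R([z,\beta];f^j)}{\R([\alpha,\beta];f^j)}\asymp\frac{\ell(f^jy)}{\ell(y)}.
$$
This proves (a), and for $j=q_n$ it proves (b). Finally, $I^{n+1}(x)\subset f^{-q_n}(I^n(x))$, and $I^n(x)$ contains the disjoint arcs $I^{n+2}(x)$ and $f^{-q_{n+1}}(I^{n+2}(x))$. Thus (b) implies (c).
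\end{proof}

It follows that $|I^n(x)|\le C\lambda^n$, so $f$ is minimal and conjugate to the rotation. We also obtain
\begin{equation}\label{geom}
\begin{gathered}
f_n',\,g_n'\asymp1,\qquad a_n\le C,\qquad t_n:=a_na_{n+1}\le\theta,\\
|I^{n+r}(x)|\le C\lambda^r|I_0^n|\quad\text{for }x\in I_0^n,\ r\ge0.
\end{gathered}
\end{equation}

\section{Estimates for the branches and their coefficients}

For $0\le i\le q_n$, let $f_{n,i}$ be $f^i\circ\A_{n-1}$ followed by the affine map which makes it an increasing diffeomorphism of $[-1,0]$.

\begin{lemm}\label{branch}
Let $\phi$ be one of $f_n$, $g_n$, $f_{n,i}$, with domain $I$, and let $\psi=(\phi')^{-1/2}$. Then $\psi$ satisfies the assumptions of Lemma \ref{dyadic} with $\omega_k\le C(n+k)^{-\gamma}$. Let $M$ be the M\"obius map with the same endpoint values and the same ratio of endpoint derivatives as $\phi$. Then $\|\phi-M\|_{C^1}\le C\e_n$. Moreover, $\|\phi''-M''\|_{L^p}\le C_pn^{1/2-\gamma}$ if $\gamma>1/2$, and $\|\phi''-M''\|_{C^0}\le Cn^{1-\gamma}$ if $\gamma>1$.
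\end{lemm}

\begin{proof}
For $J\subset I$, the arc $J'=\A_{n-1}(J)$ lies in $U=I_0^{n-1}$ or in $U=I^{n-1}_{-q_{n-1}}$. In both cases $|U|\asymp|I_0^{n-1}|$. By Proposition \ref{denjoy}, $|f^l(J')|\le C|J||f^l(U)|\le C|J|\lambda^n$ for $l<q_n$, and $\sum_{l<q_n}|f^l(U)|\le1$. The iterates of $J'$ that enter $\phi$ do not contain $\xi_0$ in their interiors. Summing the bound of Lemma \ref{equiv}, we get
$$
|\K(J;\phi)|\le C|J|\big(n+\log^+(1/|J|)\big)^{-\gamma}.
$$
Now \eqref{psi} gives the first assertion.

The function $\psi_M=(M')^{-1/2}$ is affine, and the definition of $M$ gives $\psi_M=e^{-\K(I;\phi)/2}L\psi$. Hence $|\psi-\psi_M|\le C\e_n|I|$, which proves the $C^1$ estimate. Since $\phi''=-2\psi^{-3}\psi'$ and $|(L\psi)'|\le C/|I|$, we have
$|\phi''-M''|\le C|(\psi-L\psi)'|+C\e_n$. Lemma \ref{dyadic}(b),(c) completes the proof.
\end{proof}

In particular, the functions $f_n'$ are uniformly $\frac12$-H\"older. Guided by \eqref{model}, we define
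\begin{gather*}
u_n=1-c_ng_n'(0),\qquad w_n=\frac{u_n}{c_n-1},\qquad x_n=1-a_nw_n,\qquad v_n=m_n-1,\\
r_n=a_n+b_nm_n-c_n,\qquad \eta_n=\sqrt{f_n'(0)/f_n'(-t_n)}-1-v_nt_n.
\end{gather*}
By Lemmas \ref{branch} and \ref{dyadic}(a),
\begin{equation}\label{eta}
|\eta_n|\le C\e_nt_n\log(e/t_n).
\end{equation}
The recursion for $r_n$ below refines the one in \cite{KV,ANA}.

\begin{lemm}\label{rec}
We have $r_n=\OO(\e_n)$ and
\begin{gather}
r_{n+1}=c_{n+1}\eta_n+\OO(a_{n+1}\e_n),\label{rr}\\
v_n=(c_n-1)x_n+\OO(\e_n),\qquad f_n'(0)=c_n+a_nv_n+\OO(\e_n),\label{vv}\\
w_{n+1}=a_n(1-a_nw_n)+\OO(\e_n),\qquad \operatorname{dist}(w_n,[0,1/c_n])=\OO(\e_n).\label{ww}
\end{gather}
\end{lemm}

\begin{proof}
The bounds on $\K$ for the whole domains of $g_n$ and $f_n$, together with \eqref{basic}, give
\begin{equation}\label{ends}
m_n(1-b_n)=a_n(1-u_n)e^{\OO(\e_n)},\qquad f_n'(0)=(a_n+b_n)m_ne^{\OO(\e_n)}.
\end{equation}
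Therefore
\begin{equation}\label{ends2}
r_n=m_n-c_n+a_nu_n+\OO(a_n\e_n),\qquad f_n'(0)=c_n+a_nv_n+r_n+\OO(\e_n).
\end{equation}
Since $g_{n+1}'(0)=f_n'(0)$ and $g_{n+1}'(a_{n+1})=f_n'(-t_n)$, we have
$$
u_{n+1}=-c_{n+1}(a_nv_n+r_n)+\OO(\e_n),\qquad m_{n+1}=c_{n+1}(1+v_nt_n+\eta_n).
$$
Substitution into \eqref{ends2} at level $n+1$ yields
$$
r_{n+1}=c_{n+1}(\eta_n-a_{n+1}r_n)+\OO(a_{n+1}\e_n).
$$
By \eqref{geom}, $\prod_{i=j+1}^na_ic_i\le C\lambda^{n-j}$. So \eqref{eta} and \eqref{conv} give $r_n=\OO(\e_n)$. The displayed relations now imply \eqref{rr}, \eqref{vv} and the first part of \eqref{ww}.

It follows that $x_{n+1}=1-t_nx_n+\OO(\e_n)$. The map $x\mapsto1-t_nx$ sends $[0,1]$ into itself and contracts by $\theta$. Hence $\operatorname{dist}(x_n,[0,1])=\OO(\e_n)$. Since $0<a_n\le c_n+r_n$, the number $w_{n+1}$ is within $\OO(\e_n)$ of $[0,c_n]=[0,1/c_{n+1}]$.
\end{proof}

\section{Comparing M\"obius pairs}

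In this section the constants depend only on $c$. The coordinate $w$ and the contraction along curves of constant rotation number go back to Khanin \& Teplinsky \cite{KT}. We prove the form that we need.

We use standard facts on rotation numbers \cite{KH,MS}. The rotation number is continuous and monotone in the lift, and two lifts with $H_1<H_2$ everywhere cannot have the same irrational rotation number. If a pair satisfies $F^k(-1)<0<F^{k+1}(-1)$, its \emph{renormalization} is $(F^k\circ G,F)$ written in the coordinate $-z/a$. The two rotation numbers are related by $\rho=1/(k+\rho')$. Such a $k$ exists whenever $\rho$ is irrational.

For a standard pair we have $0\le x\le1$, $u<1$, and
\begin{equation}\label{formulas}
m:=1+v=c-au,\quad b=\frac{c-a}m,\quad F'(0)=c+av,\quad G'(0)=\frac{1-u}c.
\end{equation}
Also $F'(0)G'(a)=c^2F'(-1)G'(0)$. Let $H_{a,w}=\widehat G_w\circ F_{a,w}$. This lift is defined for $a=0$ and $a=c$ as well.

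\begin{lemm}\label{trans}
Let $\rho\in(0,1)$ be irrational. For each $w\in[0,1/c]$ there is a unique $a=A(w)\in(0,c)$ such that $H_{a,w}$ has rotation number $\rho$. If $H$ is any lift with rotation number $\rho$ and $a\in[0,c]$, then
\begin{equation}\label{lock}
|a-A(w)|\le C\|H-H_{a,w}\|_{C^0}.
\end{equation}
The function $A$ is Lipschitz, with a constant independent of $\rho$.
\end{lemm}

\begin{proof}
For $0\le s\le1$,
$$
\partial_aF_{a,w}(-s)=\frac{(1-s)(1+cs)+c(1-u)s^2}{(1+vs)^2}\ge\kappa.
$$
The map $\widehat G_w$ is independent of $a$ and uniformly bi-Lipschitz on $[-1,c]$. Hence $H_{a_2,w}-H_{a_1,w}\ge\kappa(a_2-a_1)$ for $a_1<a_2$. The rotation number is $0$ at $a=0$ and $1$ at $a=c$. This gives existence and uniqueness. If $\kappa|a-A(w)|>\|H-H_{a,w}\|_{C^0}$, then $H$ and $H_{A(w),w}$ are strictly ordered, which is impossible. Finally, \eqref{lock} with $a=A(w_1)$ and $H=H_{a,w_1}$ gives $|A(w_1)-A(w)|\le C|w_1-w|$.
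\end{proof}

\begin{lemm}\label{renorm}
The renormalization of a standard pair with break $c$, when defined, is the standard pair with break $c'=1/c$ and parameters
$$
w'=ax,\qquad a'=-\Phi_{w'}^k(-1/a),\qquad\text{where }\Phi_y(z)=\frac{1+cz}{1-(c-1)yz}.
$$
Moreover, $aa'\le b$, and $x'=1-a'w'$ satisfies $1-x'\le(a'/c')x'$. In particular $x'>1/2$.
\end{lemm}

\begin{proof}
We have $F(az)/a=\Phi_{ax}(z)$. This gives the formula for $a'=-F^k(-1)/a$, and shows that the new second branch is $G_{w'}$ with break $c'$. That branch is negative on $[0,a']$, so $a'<c'$. By the chain rule, the relation $F'(0)G'(a)=c^2F'(-1)G'(0)$ passes to the new pair with $c'$ in place of $c$. Hence the new first branch and $F_{a',w'}$ have the same endpoint values and the same ratio of endpoint derivatives. Both are M\"obius, so they coincide.

Next, $aa'=-F^k(-1)\le b$. Since $m=1-x+cx\ge cx$, we get $cxaa'\le c-a$. Thus $w'\le a\le c(1-xaa')=cx'$, and $1-x'=a'w'\le ca'x'$.
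\end{proof}

\begin{lemm}\label{compare}
For a standard pair put
$$
P=\log\frac{c+av}{(1+a)^2},\qquad Q=\log\frac{(1-u)a^2}{(1+a)^2}.
$$
Two standard pairs with the same break and with $\tilde P<P$, $\tilde Q>Q$ cannot have the same irrational rotation number.
\end{lemm}

\begin{proof}
Conjugate each pair by $z\mapsto(1+a)z/(2a+(a-1)z)$, which sends $-1,0,a$ to $-1,0,1$. The rotation number and the cross-ratio $a(1-b)/(a+b)$ are unchanged. By \eqref{formulas}, the new pair has
$$
F'(0)=4e^P,\qquad G'(0)=4e^Q/c,\qquad \frac{1-b}{1+b}=e^{Q-P}.
$$
Its branches are given by
$$
\frac1{1-F(z)}=\frac1{1+b}+\frac{1+z}{|z|F'(0)},\qquad
\frac1{1+G(z)}=\frac1{1-b}+\frac{1-z}{zG'(0)}.
$$
The assumptions give $\tilde b<b$, then $\tilde F>F$ on $[-1,0)$ and $\tilde G>G$ on $(0,1]$. Hence $\tilde H>H$ everywhere.
\end{proof}

Let $W_n=[0,1/c_n]$, and define $\Theta_n:W_n\to W_{n+1}$ by
$$\Theta_n(w)=A_n(w)\big(1-wA_n(w)\big).$$
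These maps are uniformly Lipschitz by Lemma \ref{trans}.

\begin{prop}\label{contr}
The Lipschitz constant of $\Theta_{n-1}\circ\dots\circ\Theta_j$ is at most $C\lambda^{n-j}$.
\end{prop}

\begin{proof}
Let $W_n'=\Theta_{n-1}(W_{n-1})$. Fix $n$, and write $c=c_n$ and $a=A_n(w)$. By Lemma \ref{renorm}, on the interval $W_n'$ we have
$$\beta:=(1-x)/x\le\sigma:=a/c<1.$$
Take an interior point $w$ of $W_n'$ at which $A_n$ is differentiable. Let a dot denote $-d/d\log w$ along the graph of $A_n$, and put
$$
\tau=\dot a/a,\qquad \Lambda=\dot\Theta_n/\Theta_n=(1-\beta)\tau+\beta .
$$

\emph{Step 1: $\tau\le\tau_0:=\frac12(1+\min(c,1/c))$.} Suppose $\tau>\tau_0$. Then $0<\Lambda<2\tau$. Since $av=(c-1)\Theta_n$ and $v<c$,
$$
\dot P=\Lambda\frac{av}{c+av}-2\tau\frac a{1+a}<0,\qquad \dot Q=\frac u{1-u}+\frac{2\tau}{1+a}.
$$
If $c>1$, then $u\ge0$ and $\dot Q>0$. If $c<1$, then $u/(1-u)>-1$ and $2\tau>1+c>1+a$, so again $\dot Q>0$. Two nearby points of the graph now contradict Lemma \ref{compare}.

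\emph{Step 2: $\Lambda\ge0$.} Suppose not, and put $y=\Theta_n(w)$. For $w_1$ slightly larger than $w$ we have $\Theta_n(w_1)>y$. The function $\alpha\mapsto\alpha(1-\alpha w_1)$ increases near $a$, because $x>1/2$. It is less than $y$ at $a$ and greater than $y$ at $A_n(w_1)$. So it equals $y$ at some $a_1$ with $a<a_1<A_n(w_1)$. The pair $(a_1,w_1)$ therefore has rotation number less than $\rho_n$.

On the other hand, this pair is close to $(a,w)$, so it is renormalizable with the same $k=k_{n+1}$. Its renormalization has $w'=y$ and
$$a_1'=-\Phi_y^k(-1/a_1)<-\Phi_y^k(-1/a)=A_{n+1}(y).$$
Hence the pair $(a_1,w_1)$ has rotation number greater than $1/(k+\rho_{n+1})=\rho_n$, a contradiction.

\emph{Step 3.} By Steps 1 and 2, $0\le\Lambda\le1-(1-\tau_0)(1-\sigma)$ almost everywhere. The right side is continuous. So it bounds the pointwise Lipschitz constant of $\Theta_n|_{W_n'}$, in logarithmic coordinates, at every $w>0$. At two consecutive levels, \eqref{formulas} and $m\ge\min(1,c)$ give
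$$\sigma\sigma'=aa'\le b\le C(1-\sigma).$$
Thus $\min(\sigma,\sigma')$ is bounded away from $1$, and every two consecutive steps contract by a uniform factor in logarithmic coordinates.

If $c_n>1$, then $F(-\frac12)>-\frac12$ and $v\le c_n-1$ give
\begin{equation}\label{alow}
A_n>(c_n-1)/4 .
\end{equation}
In that case $\Theta_n>(c_n-1)/8$ on $W_n'$. So after at most three steps the image of $W_j$ is bounded away from $0$, where the logarithm is Lipschitz. All later images are positive and bounded above, so the passage back from logarithmic coordinates is Lipschitz too.
\end{proof}

\section{Proofs of the convergence theorems}

\textbf{Proof of Theorem \ref{coef}.} The estimates for $F_n$ and $G_n$ are contained in Lemma \ref{branch}. Inequality \eqref{r4} follows from \eqref{rr} and \eqref{eta}, since $t_n=a_na_{n+1}$ and $a_n\le C$. \qed

\medskip
\textbf{Proof of Theorem \ref{main}.} Let $\bar w_n$ be the point of $W_n$ nearest to $w_n$, and let $\bar a_n=\min(a_n,c_n)$. By Lemma \ref{rec}, they differ from $w_n$ and $a_n$ by $\OO(\e_n)$. By Lemma \ref{branch}, the functions $(f_n')^{-1/2}$ and $(g_n')^{-1/2}$ are $\OO(\e_n)$-close to their affine interpolations
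$$
f_n'(0)^{-1/2}(1-v_nz),\qquad g_n'(0)^{-1/2}\Big(1+\frac{m_n-c_n}{c_n}\cdot\frac z{a_n}\Big).
$$
For a standard pair the corresponding functions are $(c+av)^{-1/2}(1-vz)$ and $((1-u)/c)^{-1/2}(1-uz/c)$. By \eqref{vv}, $m_n-c_n=-a_nu_n+\OO(\e_n)$. Comparing these expressions and the values at $0$, we obtain for large $n$
\begin{equation}\label{near}
\|f_n-F_{\bar a_n,\bar w_n}\|_{C^1}+\|g_n-G_{\bar w_n}\|_{C^1}\le C\e_n .
\end{equation}
So the lift $\widehat g_n\circ f_n$, whose rotation number is $\rho_n$, is $\OO(\e_n)$-close to $H_{\bar a_n,\bar w_n}$. By \eqref{lock} and then \eqref{ww},
$$
a_n=A_n(\bar w_n)+\OO(\e_n),\qquad \bar w_{n+1}=\Theta_n(\bar w_n)+\OO(\e_n).
$$
Since $w_{n+1}^*=\Theta_n(w_n^*)$, Proposition \ref{contr} and telescoping give
$$
|\bar w_n-w_n^*|\le C\lambda^n+C\sum_{j<n}\lambda^{n-j}\e_j=\OO(\e_n).
$$
The functions $A_n$ are uniformly Lipschitz, so $a_n=a_n^*+\OO(\e_n)$. With \eqref{near} this proves \eqref{r1}.

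The coefficients $a_n$, $c_n+r_n$, $v_n$ of $F_n$ are now within $\OO(\e_n)$ of those of $F_n^*$. Hence $\|F_n-F_n^*\|_{C^2}\le C\e_n$, and Theorem \ref{coef} gives \eqref{r2} and \eqref{r3} for $f_n$. For $g_n$ they follow from $a_{n-1}=a_{n-1}^*+\OO(\e_n)$ and the identities
$$
g_n''(z)=-a_{n-1}f_{n-1}''(-a_{n-1}z),\qquad (G_n^*)''(z)=-a_{n-1}^*(F_{n-1}^*)''(-a_{n-1}^*z).
$$
Here both arguments lie in $[-1,0]$ for large $n$, by \eqref{geom}. In $L^p$, the change of variable contributes the bounded factor $a_{n-1}^{1-1/p}$. No constant in Sections 2--5 depends on $\rho$. \qed

\section{Proof of the rigidity theorem}

A tilde marks the objects belonging to $\tilde f$, and $n$ is large. Put $\delta_n=k_{n+1}\e_n$. At level $n$ write $k=k_{n+1}$ and $z_j=f_n^j(-1)$ for $0\le j\le k$, so that $z_k=-t_n$. Put $J_j=[z_j,z_{j+1}]$ for $j<k$, and $J_k=[z_k,0]$. By Lemma \ref{renorm}, the coefficient $v$ of $F_n^*$ lies between $(c_n-1)/2$ and $c_n-1$.

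\begin{lemm}\label{orbit}
$\sum_{j=0}^k|z_j-\tilde z_j|\le C\delta_n$.
\end{lemm}

\begin{proof}
\emph{Case $c_n>1$.} Here $(F_n^*)''\ge\kappa$. Let $d=\max_j(\tilde z_j-z_j)\ge0$. If the maximum is attained at $j=0$ or $j=k$, then $d\le C\e_n$ by Theorem \ref{main}. If it is attained at $0<j<k$, then
$$\tilde f_n(z_{j-1}+d)\ge z_j+d,\qquad \tilde f_n(z_j+d)\le z_{j+1}+d.$$
So $\tilde f_n'(z+d)-f_n'(z)$ has a nonpositive integral over $J_{j-1}$. By \eqref{r1} this function is at least $\kappa d-C\e_n$. Hence $d\le C\e_n$. Exchanging the two maps and summing over $j$ finishes this case.

\emph{Case $c_n<1$.} Here $v_n\le-\kappa$. The quadratic polynomial $(F_n(z)-z)(1-v_nz)$ has leading coefficient $v_n$, and values $m_n(1-b_n)$ at $-1$ and $a_n$ at $0$. So $F_n$ has bounded fixed points $z_-<-1$ and $z_+>0$, with
\begin{equation}\label{fix}
-1-z_-=\frac{m_n(1-b_n)}{|v_n|(1+z_+)},\qquad z_+=\frac{a_n}{|v_nz_-|}.
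\end{equation}
We have $(1-v_nz_-)(1-v_nz_+)=(a_n+b_n)m_n\asymp1$. Hence $F_n'\asymp1$ on $[z_-,z_+]$, and the coordinate $X(z)=\log\frac{z-z_-}{z_+-z}$ turns $F_n$ into translation by
$$L=\log\frac{1-v_nz_+}{1-v_nz_-}\asymp1 .$$
The roots are at least $1$ apart, so $z_\pm$ and $L$ change by $\OO(\e_n)$ when $f$ is replaced by $\tilde f$.

The difference $f_n-F_n$ vanishes at both endpoints. Therefore
$$|f_n(z)-F_n(z)|\le C\e_n\min(1+z,|z|)\le C\e_n\operatorname{dist}(F_n(z),\{z_-,z_+\}),$$
and $X(z_{j+1})-X(z_j)=L+\OO(\e_n)$. By \eqref{fix} and \eqref{ends},
$$
e^{X(z_0)+X(z_k)}=e^{\OO(\e_n)}\frac{(1-u_n)(|z_-|-t_n)}{|v_n|(1+z_+)^2(a_{n+1}+1/|v_nz_-|)} .
$$
The possibly tiny factor $a_n$ has cancelled. Every remaining factor is $\asymp1$ and changes by $\OO(\e_n)$ when $f$ is replaced by $\tilde f$. Since
\begin{equation}\label{X}
X(z_j)=\tfrac12\big(X(z_0)+X(z_k)\big)+(j-k/2)L+\OO(\delta_n),
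\end{equation}
we get $|X(z_j)-\tilde X(\tilde z_j)|\le C\delta_n$. Now $z=z_-+(z_+-z_-)s(X(z))$ with $s(X)=e^X/(1+e^X)$. Hence
$$
\sum_j|z_j-\tilde z_j|\le C\delta_n+C\int_{-C\delta_n}^{C\delta_n}\sum_js'(X(z_j)+y)\,dy\le C\delta_n ,
$$
because the numbers $X(z_j)$ are $L/2$-separated and $s'$ decays exponentially.
\end{proof}

Let $h_n=\tilde\A_{n-1}^{-1}\circ h\circ\A_{n-1}$ on $[-1,0]$, and let $\bar\delta_n=\sum_{r\ge0}\lambda^r\delta_{n+r}$.

\begin{lemm}\label{hn}
$\sum_{j=0}^k\max_{J_j}|h_n-\id|\le C\bar\delta_n$.
\end{lemm}

\begin{proof}
Define $U_{n,j}:[-1,0]\to J_j$ by $U_{n,j}(z)=f_n^j(g_n(-a_nz))$ for $j<k$, and $U_{n,k}(z)=t_nz$. Then
\begin{equation}\label{ifs}
h_n\circ U_{n,j}=\tilde U_{n,j}\circ h_{n+1}\quad(j<k),\qquad h_n\circ U_{n,k}=\tilde U_{n,k}\circ h_{n+2}.
\end{equation}
For $j<k$, the map $U_{n,j}$ is $f_{n+1,\,q_{n-1}+jq_n}$ followed by an affine map. The ratio of its endpoint derivatives telescopes to $(c_n/m_n)^2f_n'(z_j)/f_n'(-1)$. So Lemma \ref{branch} and \eqref{r1} give
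$$\|U_{n,j}-\tilde U_{n,j}\|_{C^0}\le C(\e_n+|z_j-\tilde z_j|+|z_{j+1}-\tilde z_{j+1}|).$$
By Lemma \ref{orbit}, $\sum_{j\le k}\|U_{n,j}-\tilde U_{n,j}\|_{C^0}\le C\delta_n$.

Iterate \eqref{ifs}. A point $z$ lies in the images of longer and longer compositions of the maps $U$, and $h_n(z)$ lies in the images of the corresponding compositions of the $\tilde U$. A composition leading from level $n+r$ to level $n$ has the form $\A_{n-1}^{-1}\circ f^i\circ\A_{n+r-1}$ with $i<q_{n+r}$. Its Lipschitz constant is at most $C\lambda^r$, by Proposition \ref{denjoy}(a) and \eqref{geom}. Replacing the factors one at a time, we get $\|h_n-\id\|_{C^0}\le C\bar\delta_n$. One more use of \eqref{ifs} gives
$$\max_{J_j}|h_n-\id|\le\|U_{n,j}-\tilde U_{n,j}\|_{C^0}+C|J_j|\bar\delta_n ,$$
and we sum over $j$.
\end{proof}

As in \cite{ADK}, we use a cohomological equation. The function $\varphi=\log\tilde f'\circ h-\log f'$ is continuous on $\mathbb S^1$, since the two breaks are equal. Put $S_i=\sum_{l<i}\varphi\circ f^l$. By \eqref{r1},
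\begin{equation}\label{S}
|S_{q_n}(\A_{n-1}z)|=|\log\tilde f_n'(h_nz)-\log f_n'(z)|\le C(\e_n+|h_n(z)-z|).
\end{equation}
Let $y\in I_0^n\subset I_0^{n-2}$ and $q_{n-1}<i\le q_{n+1}$. Write $i=q_{n-1}+jq_n+i'$ with $0\le j<k$ and $0<i'\le q_n$. Then
\begin{equation}\label{split}
S_i(y)=S_{q_{n-1}}(y)+\sum_{l<j}S_{q_n}(y_l)+S_{i'}(y_j),
\end{equation}
where $y_l=f^{q_{n-1}+lq_n}(y)\in\A_{n-1}(J_l)$.

\medskip
\textbf{Proof of Theorem \ref{rigid}(a).} Let $B_n$ be the maximum of $|S_i|$ on $I_0^{n-1}$ over $0\le i\le q_n$. By \eqref{S}, \eqref{split} and Lemma \ref{hn},
$$B_{n+1}\le\max(B_{n-1},B_n)+C\bar\delta_{n-1}.$$
Since $\sum\bar\delta_n<\infty$, the sums $S_i(\xi_0)$ are bounded. By the Gottschalk--Hedlund theorem \cite{KH}, a continuous function with bounded sums along one orbit of a minimal homeomorphism is a continuous coboundary. So $\varphi=\zeta\circ f-\zeta$ with $\zeta$ continuous.

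Let $I=I^n(y)$. Since $S_i$ is bounded, Proposition \ref{denjoy}(a) gives $\R(f^i(I);h)\asymp\R(I;h)$ for $0\le i<2q_{n+1}$. These arcs cover the circle and their total length is at most $2$. The same is true of their $h$-images. Hence $\R(I;h)\asymp1$. This applies to all elements of all dynamical partitions, so $h$ is bi-Lipschitz.

Differentiating $h\circ f=\tilde f\circ h$ shows that $h'e^{-\zeta}$ is invariant almost everywhere. Lebesgue measure is ergodic for $f$: at a density point $y$ of an invariant set, the same covering and bounded distortion show that the set has full measure. Thus $h'=\mathrm{const}\cdot e^\zeta$, and $h$ is a $C^1$-diffeomorphism.

Finally, $\mathrm{Leb}\{k_n\ge t\}\le C/t$ \cite{Kh}. So for almost every $\rho$ we have $k_n\le n^2$ eventually, while $\int\min(k_n,n^2)\,d\rho=\OO(\log n)$. Hence $\sum k_{n+1}n^{-\gamma}<\infty$ almost everywhere if $\gamma>1$. \qed

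\medskip
\textbf{Proof of Theorem \ref{rigid}(b).} Now $\bar\delta_n\le C\e_n$. Let $i\le q_n$. Iterating \eqref{split} down to a fixed level, we write $S_i$ on $I_0^{n-1}$ as a sum of two kinds of terms. There are boundedly many terms $\varphi\circ f^s$, each with oscillation $\OO(\lambda^{n/2})$. For each level $l<n$ there are boundedly many terms $S_{q_l}\circ f^s$ with $f^s(I_0^{n-1})\subset I_0^{l-1}$. By \eqref{S}, \eqref{geom} and the H\"older continuity of $f_l'$ and $\tilde f_l'$, such a term has oscillation at most $C\min(\e_l,\lambda^{(n-l)/2})$. Summing over $l$, we find that $S_i$ has oscillation $\OO(\e_n\log n)$ on $I_0^{n-1}$.

So the ratios of endpoint derivatives of $f_{n,i}$ and $\tilde f_{n,i}$ differ by $\OO(\e_n\log n)$. By Lemma \ref{branch}, $\|f_{n,i}-\tilde f_{n,i}\|_{C^1}=\OO(\e_n\log n)$. Since $k$ is bounded, \eqref{geom} gives $a_n\asymp1$ and $|J_j|\asymp1$. With Lemma \ref{orbit} we obtain
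$$|\tilde f_{n,i}(\tilde J_j)|/|f_{n,i}(J_j)|=1+\OO(\e_n\log n).$$
We finish with the martingale argument of Katznelson \& Ornstein \cite{KO}. Let $D_n=\R(I;h)$ on each $I\in\mathbb P_n$. This is a martingale, and we have just shown that $D_{n+1}/D_n=1+\OO(\e_n\log n)$. By orthogonality,
$$\|D_{n+1}\|_{L^2}^2\le(1+C\e_n^2\log^2n)\|D_n\|_{L^2}^2 .$$
For $\gamma>1/2$ the martingale is therefore bounded in $L^2$, and $h$ is absolutely continuous. By symmetry, so is $h^{-1}$. \qed

\section{Proof of the sharpness theorem}

Call a map with a break \emph{smooth} if it is $C^\infty$ on $[0,1]$. Theorem \ref{main} with a larger $\gamma$ shows that smooth maps satisfy $\|f_n-F_n^*\|_{C^2}=o(\e_n)$. We perturb a smooth map at a sparse sequence of levels.

Fix $D$. We consider smooth maps $f$ with break $c$ and rotation number $\rho$, and levels $n$, such that
\begin{equation}\label{D}
\|\log f'\|_\infty\le D,\qquad |\K(J;f)|\le D|J|\ \ (J\subset[0,1]),\qquad \log q_n\le Dn .
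\end{equation}
In this section constants may depend on $D$, but not on $f$ unless they carry the subscript $f$. The meaning of ``$n$ is large'' may depend on $f$. We use two profiles,
$$
Y(z)=\Omega^{-1}\sin\Omega z\qquad\text{and}\qquad Y(z)=\sum_{l=1}^n4^{-l}\cos(2^{l+1}\pi z),
$$
called \emph{simple} and \emph{lacunary}. Here $\Omega>4\pi$ is a large fixed number. Fix a smooth function $0\le\beta\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-\frac34,\frac34]$. For $|\sigma|\le1$ and $0\le s\le1$ put
$$
\vartheta=\e_n\beta\cdot(Y+\sigma\|Y\|_\infty),\qquad \Psi_s=\id+s\vartheta .
$$

\begin{lemm}\label{pert}
For large $n$ there are $\sigma$ and a smooth circle diffeomorphism $\chi$, equal to the identity near $\xi_0$, such that $\check f=f\circ\chi$ has rotation number $\rho$ and
\begin{gather}
|\log\chi'|\le C\e_n,\qquad |\K(J;\chi)|\le C\e_n|J|\min(1,e^{Cn}|J|)^{1/2},\label{chi}\\
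\check f_n(z)=\nu^{-1}E\big(\Psi_s(\nu z/\mu)\big),\qquad -\mu/\nu\le z\le0 .\label{new}
\end{gather}
Here $\mu>0$ is a small constant, $s\asymp1$ and $\nu=1+\OO(\e_n)$. The map $E$ extends $z\mapsto f_n(\mu z)$ from $[-1,0]$ to $[-1,1]$ and does not depend on $Y$. It satisfies $E'\asymp1$, $\|E\|_{C^3}\le C$ and $\sup_J|\K(J;E)|=o(\e_n)$. For the simple profile, also $|\chi''|\le C\e_n$.
\end{lemm}

\begin{proof}
\emph{Charts.} Put $q=q_n$ and $V=\A_{n-1}([-\mu',\mu'])$, with $\mu'$ a small constant. By Proposition \ref{denjoy}(b), $V$ is a definite part of $I^{n-1}(\A_{n-1}(\mu'))$. So the arcs $f^i(V)$, $0\le i<q$, have disjoint interiors and total length $\asymp1$. In particular $\xi_0\notin f^i(V)$ for $0<i<q$.

Extend smoothly across $\xi_0$ the branch of $f$ on the side of $I_0^{n-1}$, and let $\Gamma_1(z)$ be its value at $\A_{n-1}(\mu z)$, $|z|\le1$. For a small constant $\mu<\mu'$ the image lies in $f(V)$. Put $\Gamma_i=f^{i-1}\circ\Gamma_1$ and $V_i=\Gamma_i([-1,1])$ for $1\le i\le q$. These charts are smooth, $|\Gamma_i'|\asymp|V_i|$, and $\sum_{i<q}|V_i|\asymp1$. Since $|\K(J;f)|\le C_f|J|^2$, we have $|\K(J;\Gamma_i)|\le C_f\lambda^n$.

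Differentiate $\log|\Gamma_i'|=\log|\Gamma_1'|+\sum_{l<i}\log f'\circ\Gamma_l$. Induction on $r$ gives $|\Gamma_i^{(r)}|\le C_{f,r}|V_i|$. So the affinely normalized charts are precompact in $C^4$. Any limit as $n\to\infty$ has $\K\equiv0$. By \eqref{psi} it is a M\"obius map, and its derivative is $\asymp1$. Hence for large $n$ we have $|\Gamma_i^{(r)}|\le C|V_i|$ for $1\le r\le4$, with $C$ independent of $f$. As $\K$ vanishes to second order on the diagonal,
\begin{equation}\label{kk}
\K([x,y];\Gamma_i)=(y-x)^2K_i(x,y),\qquad \|K_i\|_{C^1}\le C .
\end{equation}
The map $E=\A_{n-1}^{-1}\circ\Gamma_q$ has the stated properties.

\emph{Construction.} Let $d_i=|V_i|$ if $|V_i|\ge q^{-2}$, and $d_i=0$ otherwise. Put $s_i=\sum_{1\le l<i}d_l$ and $s=s_q\asymp1$. Define
$$
\chi=\Gamma_i\circ\Psi_{s_{i+1}}\circ\Psi_{s_i}^{-1}\circ\Gamma_i^{-1}\quad\text{on }V_i,\quad 1\le i<q,
$$
and $\chi=\id$ elsewhere. We have $\vartheta\ge0$ for $\sigma=1$ and $\vartheta\le0$ for $\sigma=-1$. So $\check f\ge f$ for one of these values and $\check f\le f$ for the other. By continuity, some $\sigma$ gives rotation number $\rho$.

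By construction, $\check f^i(\A_{n-1}(\mu z))=\Gamma_i(\Psi_{s_i}(z))$ for $z\in[-1,0]$ and $1\le i\le q$. Taking $i=q_{n-1}$ and $z=0$, we see that $|I_0^{n-1}|$ changes by a factor $\nu=1+\OO(\e_n)$. Taking $i=q$ gives \eqref{new}.

\emph{Estimates.} Estimating term by term, we get $\|\vartheta\|_{C^1}\le C\e_n$ and
\begin{gather*}
|\vartheta'(x+\tau)-\vartheta'(x)|\le C\e_n\sum_{l=0}^n\min(2^{-l},\tau)\le C\e_n\tau^{3/4},\\
|\Delta^2\vartheta'(x,\tau)|\le C\e_n\sum_{l=0}^n\min(2^{-l},2^l\tau^2)\le C\e_n\tau\min(1,2^n\tau).
\end{gather*}
Let $J=[x,y]\subset[-1,1]$ and $\tau=|J|$. With $R(p)=p/(1+tp)$,
$$
\partial_t\K(J;\Psi_t)=R\Big(\frac1\tau\int_J\vartheta'\Big)-\frac{R(\vartheta'(x))+R(\vartheta'(y))}2 .
$$
By Lemma \ref{dyadic}(a) and Taylor's formula, this is $\OO(\e_n\tau\min(1,2^n\tau)^{1/2})$. By \eqref{kk}, $\partial_t\K(\Psi_t(J);\Gamma_i)=\OO(\e_n\tau^2)$. The integral of the sum of these two terms over $s_i\le t\le s_{i+1}$ is $\K(J';\chi)$, where $J'=\Gamma_i(\Psi_{s_i}(J))$. If $d_i\ne0$, then $|J'|\asymp d_i\tau$ and $2^n\tau\le C2^nq^2|J'|$. This proves the second bound in \eqref{chi} for intervals inside one $V_i$.

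Integrating $\partial_t\log|(\Gamma_i\circ\Psi_t)'|=\OO(\e_n)$ gives $|\log\chi'|\le Cd_i\e_n$ on $V_i$. For the simple profile the $z$-derivative of this integrand is also $\OO(\e_n)$, which gives $|\chi''|\le C\e_n$. Finally, suppose $J$ is not inside one $V_i$. Whenever $J$ meets the support of $\chi$ in $V_i$, we have $q^{-2}\le d_i\le C|J|$. So $|\K(J;\chi)|\le2\sup_J|\log\chi'|$ satisfies \eqref{chi} too.
\end{proof}

\textbf{Proof of Theorem \ref{sharp}.} Start with a smooth map $f^{(0)}$ with break $c$ and rotation number $\rho$, and take $D$ large. Define $f^{(j)}=f^{(j-1)}\circ\chi_j$ by Lemma \ref{pert}, at levels $n_j\ge2n_{j-1}$ with $\log q_{n_j}\le Dn_j$. If $n_1$ is large, then by induction all compositions of the $\chi_j$ have derivative in $[\frac12,2]$, and \eqref{D} holds throughout. Splitting the following sum where $e^{Cn_j}=\tau^{-1/2}$, we find
$$
\sum_j\e_{n_j}\min(1,e^{Cn_j}\tau)^{1/2}\le C\tau^{1/4}+C\Z(\tau)\le C\Z(\tau),\qquad 0<\tau\le1.
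$$
By the additivity of $\K$ and Lemma \ref{equiv}, all $f^{(j)}$ satisfy \eqref{zyg} with one constant.

Taking $n_j$ large makes $\|f^{(j)}-f^{(j-1)}\|_{C^1}$ as small as we wish. So the maps converge to some $f\in\B(c,\rho)$. With the simple profile we may arrange convergence in $C^2([0,1])$. At a fixed level $n$, both $f_n\in C^1$ and $t_n$ depend continuously on $f\in C^1$ with rotation number $\rho$. The variation and the Lipschitz constant of $(f_n-F_n^*)'$ are lower semicontinuous. We may therefore choose the later levels so large that each lower bound proved below for $\check f=f^{(j)}$ at $n=n_j$ holds for $f$, up to a factor $\frac12$.

(a) For $X=C^1$ use the simple profile. We have $\K([-2\pi/\Omega,0];\Psi_s)=-\log(1+s\e_n)$. By \eqref{new}, $|\K(J;\check f_n)|\ge\kappa\e_n$ for some $J$. Since $\K(J;M)=0$, every M\"obius map $M$ is at $C^1$ distance at least $\kappa\e_n$ from $f_n$.

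In the other two cases use the lacunary profile. Here $\gamma>1/2$, so bounded variation is automatic. Differentiating \eqref{new} twice, we get on $[-\mu/(2\nu),0]$
\begin{equation}\label{second}
(\check f_n-F_n^*)''(z)=\e_nB(z)Y''(\nu z/\mu)+\OO(\e_n),
\end{equation}
where $B(z)=s\nu\mu^{-2}E'(\Psi_s(\nu z/\mu))\asymp1$ is uniformly Lipschitz. Now $Y''=-4\pi^2\sum_{l=1}^n\cos(2^{l+1}\pi z)$, so $|Y''(0)|\asymp n$. The $L^1$ and $L^2$ norms of a lacunary sum are comparable \cite[Chapter V]{Zyg}, so $\|Y''\|_{L^1([-1/2,0])}\asymp\sqrt n$. Thus $\|f_n-F_n^*\|_X\ge\kappa n^{-\alpha}$ at $n=n_j$.

If $\|f_n-M\|_X$ is small, then, because $(M')^{-1/2}$ is affine,
$$\|M-F_n^*\|_X\le C\|M-F_n^*\|_{C^1}\le C\|f_n-M\|_X+C\e_n .$$
Since $\e_n=o(n^{-\alpha})$, the lower bound holds for every $M$.

In (b) and (c) we use two facts valid for almost every $\rho$ \cite{Kh}. First, $\log q_n=\OO(n)$. Second, by the Borel--Bernstein theorem, $k_{n+1}\ge n\log n$ for infinitely many $n$ of each parity.

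(b) Use the lacunary profile, at levels $n=n_j$ with $c_n>1$ and $k_{n+2}\to\infty$. A standard pair with break less than $1$ satisfies $F(z)-z\ge a$ on $[-1,0]$. Hence $a_{n+1}^*\le1/k_{n+2}$. The constants of Theorem \ref{main} are uniform over all our maps, so with \eqref{alow} we get $t_n\asymp a_{n+1}\to0$, both for $f^{(j)}$ and for $f$.

In $Y'(y)=-2\pi\sum2^{-l}\sin(2^{l+1}\pi y)$, the terms with $2^{l+2}|y|\le1$ have the same sign and size $\asymp|y|$. The others add up to $\OO(|y|)$. So $|Y'(y)|/|y|\to\infty$ as $y\to0$ and $n\to\infty$. Integrate \eqref{second} by parts over $[-t_n,0]$, using $Y'(0)=0$ and $|Y'|\le C$. We obtain, for $f^{(j)}$ and hence for $f$,
$$
\frac{|(f_n-F_n^*)'(0)-(f_n-F_n^*)'(-t_n)|}{\e_nt_n}\to\infty,\qquad n=n_j .
$$
But $f_n'(-t_n)=f_n'(0)(1+v_nt_n+\eta_n)^{-2}$, and $f_n'(0)$ and $v_n$ are within $\OO(\e_n)$ of their values for $F_n^*$. So the numerator is $\OO(|\eta_n|+\e_nt_n)$. Hence $|\eta_n|/(a_{n+1}\e_n)\to\infty$, and \eqref{rr} proves (b).

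(c) As in \cite{KK0}, a small change of derivative is amplified by a long passage near the break. Use the simple profile, at levels $n=n_j$ with $c_n<1$ and $k=k_{n+1}\ge n\log n$. By \eqref{new},
$$\check f_n'(0)=\mu^{-1}E'(\Psi_s(0))(1+s\e_n),\qquad |\Psi_s(0)|\le s\e_n/\Omega .$$
The bounds on $E$ do not depend on $\Omega$. So for large $\Omega$ we get $\log f_n'(0)-\log(F_n^*)'(0)\ge\kappa\e_n$.

Let $\tilde f=f^{(0)}$. By \eqref{X}, $|z_i|,|\tilde z_i|\le Ce^{-\kappa k}$ for $3k/4\le i\le k$. The derivatives $f_n'$ and $\tilde f_n'$ are uniformly H\"older, and $\tilde f$ is smooth. Therefore
$$
\sum_{3k/4\le i<k}\big(\log f_n'(z_i)-\log\tilde f_n'(\tilde z_i)\big)\ge\kappa k\e_n\to\infty .
$$
So the sums $S_i$ of Section 6 are unbounded. A conjugating $C^1$-diffeomorphism would send the break to the break, hence would equal $h$. It would make $S_i=\log h'\circ f^i-\log h'$ bounded, a contradiction. \qed

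\medskip
\textbf{Afterthought.} The exponents in Theorem \ref{main} and the threshold $\gamma=1$ for almost every $\rho$ are optimal. Two questions on bounded type are not settled here: whether the conjugacy can be singular for $\gamma\le1/2$, and whether it can fail to be $C^1$ for $1/2<\gamma\le1$.

\end{document}
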